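\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\title{The Continuum Limit of Bell's Jump Process:\\
Determinism at Fixed Fermion Number,\\
Persistent Randomness in the Dirac Sea}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\tr}{\mathrm{tr}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\sp}[2]{\langle #1 | #2 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}{\mathscr{L}}
\newcommand{\Dir}{\mathscr{E}}
\newcommand{\cyc}{\mathscr{C}}
\newcommand{\boxes}{\mathscr{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}

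\newcommand{\Proof}[1][]{\noindent{\itshape Proof#1: }}
\newcommand{\EndProof}{~$\hfill\square$\bigskip}

\begin{document}\maketitle

\begin{abstract}
Bell conjectured that the randomness of his jump process for lattice
quantum field theory disappears in the continuum limit. We prove this for a
fixed number of Wilson--Dirac fermions, for which the process converges to
the deterministic Bohm--Dirac motion. We then show that the conjecture fails
in general once the Dirac sea is filled. For staggered fermions in three space
dimensions in a magnetic field, the martingale noise in the smeared charge
does not tend to zero, in any state of low energy density. For Wilson
fermions in two dimensions and minimally doubled fermions in three, the
smeared charge cannot be predicted from the complete past even one lattice
time ahead. This is so already in the free vacuum.

\medskip\noindent
{Key words. } Bell's process, continuum limit, Dirac sea, lattice fermions,
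Markov jump processes, Bohm--Dirac law of motion.

\noindent
{MSC (2020). } \underline{81T25}, 60J74, 60F17, 81Q65.
\end{abstract}

\section{Introduction}

In 1984 John S.~Bell \cite{Bell} gave a formulation of quantum field theory
in which the fermion numbers at the sites of a spatial lattice have actual
values, and these values follow a Markov jump process. He found the
randomness unwelcome, and wrote: ``I suspect that the stochastic element
introduced here goes away in some sense in the continuum limit.'' We examine
this conjecture for Dirac fermions. We prove it when the number of fermions
is kept fixed, and we give counterexamples, in two and three space
dimensions, when the Dirac sea is filled.

\bigskip\noindent\emph{Bell's model. }
Space is the torus $\T^d=\R^d/\Z^d$. For an even integer $L$ put $a=1/L$ and
$\Lambda=(\Z/L\Z)^d$, and place the site $u\in\Lambda$ at the point $au$.
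Each site carries $f$ fermion modes, whose annihilation operators form a
column $c_u$. The fermion number at $u$ is $n_u=c_u^*c_u$. A configuration
is an element $x$ of $E=\{0,\dots,f\}^\Lambda$, and $P(x)$ denotes the
projection in Fock space onto the vectors with $n_u=x(u)$ for all $u$. Given
a Hamiltonian $H$ and a unit vector $\Psi_0$, let $\Psi_t=\e^{-\I Ht}\Psi_0$
and
\begin{equation}\label{current}
 \pi_t(x)=\sp{\Psi_t}{P(x)\Psi_t},\qquad
 J_t(y,x)=2\,\Im\sp{\Psi_t}{P(y)HP(x)\Psi_t}.
\end{equation}
The current $J_t$ is antisymmetric. Bell's rate for a jump from $x$ to $y$ is
\begin{equation}\label{rates}
 \sigma_t(y|x)=J_t(y,x)^+/\pi_t(x).
\end{equation}
Georgii and Tumulka \cite[Theorem 1 and Proposition 1]{GT} proved that
whenever $H$ is bounded and $E$ is finite, there is a Markov jump process
$(X_t)_{t\in\R}$, unique in law, that has the rates \eqref{rates} and the
distribution $\pi_t$ at each time $t$. We study this process as $a\to0$.

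\bigskip\noindent\emph{Probabilistic questions. }
The macroscopic observables of the model are the smeared fermion numbers
\begin{equation}\label{F}
 F(x)=\sum_{u\in\Lambda}g(au)\,x(u),\qquad g\in C^\infty(\T^d,\R).
\end{equation}
Up to a sign and an additive constant, $F$ is the smeared electric charge.
With the generator $\gen_tF(x)=\sum_y\sigma_t(y|x)(F(y)-F(x))$ we have
\begin{equation}\label{Doob}
 F(X_t)-F(X_0)=\int_0^t\gen_sF(X_s)\,ds+M_t\,.
\end{equation}
The \emph{noise} $M$ is a martingale with predictable quadratic variation
\begin{equation}\label{QV}
 \langle M\rangle_t=\int_0^t\sum_y\sigma_s(y|X_s)
 \bigl(F(y)-F(X_s)\bigr)^2\,ds\,.
\end{equation}
Bell's conjecture can be made precise in two ways:
\begin{enumerate}
\item[(i)] the noise $M$ tends to zero;
\item[(ii)] $F(X_t)$ is asymptotically determined by the configuration at
earlier times.
\end{enumerate}

A jump changes $F$ by $O(a)$, and $N$ fermions make $O(N/a)$ jumps per unit
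time on average. So $\EE M_t^2=O(Na)$, and (i) holds for fixed $N$. The Dirac
sea, however, consists of $N\sim a^{-d}$ fermions, and then this bound is
useless. Nor is it clear that the sea moves at all, since in a time-reversal
invariant vacuum every rate vanishes.

The difficulty is that the rate of a single hop depends on the entire
configuration. Even for a free field it involves ratios of determinants of
size $a^{-d}$. We have two ways around this. The first is a comparison of
energies. It shows that a state of low energy must be spread over closed
loops of configurations that enclose magnetic flux, and along such a loop the
current cannot vanish. A flux of order $a^2$ forces a rate of order $a$ per
site, and hence a noise variance of order $a^{-3}\cdot a\cdot a^2=1$ in three
dimensions. The second way uses the fact that certain signed sums of the
currents \eqref{current} are controlled by the quantum fluctuations of sums
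of local operators, which we can estimate.

\bigskip\noindent\emph{Physical perspective. }
Sudbery \cite{Sudbery} and Vink \cite{Vink} argued that Bell's process for
nonrelativistic particles tends to Bohmian mechanics; see
\cite[Section 6]{DGTTZ} on the non-rigorous status of this limit. Colin
\cite{Colin1,Colin2} treated staggered Dirac fermions in one dimension. By a
formal computation at fixed fermion number he obtained Bohm's deterministic
law for Dirac particles \cite{Bohm53}, and he expected the argument to extend
to three dimensions. His work led to the deterministic Dirac sea model of
Colin and Struyve \cite{CS}, and it has been read as a confirmation of Bell's
conjecture; see, e.g., \cite{Valentini}. The Bell-type quantum field theories
of D\"urr, Goldstein, Tumulka and Zangh\`\i\ \cite{DGTZ} remain stochastic in
the continuum. They count particles and antiparticles separately, and their
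jumps are creation and annihilation events.

We use the same conserved fermion number as Colin, so the randomness that we
find is not caused by creation or annihilation. Our results confirm the
deterministic limit at fixed fermion number and show that this conclusion
does not carry over to the filled sea. The model of \cite{CS}, which has a
momentum cut-off in continuous space, is not affected as a theory in its own
right. What is affected is its interpretation as the limit of Bell's process.

\section{The Results}

The Hamiltonian is built from:
\renewcommand{\labelitemi}{--}
\begin{itemize}
\item a self-adjoint matrix $h=(h_{uv})_{u,v\in\Z^d}$ of $f\times f$ blocks,
which has finite range, is invariant under translations by $2\Z^d$, and does
not depend on $a$;
\item a smooth vector potential $A$ on $\T^d$, which gives the phases
$\vartheta_{uv}=\int_{av}^{au}A\cdot dq$ along straight segments;
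\item a self-adjoint operator $U$ that commutes with all $n_u$ and contains
the mass term, the potentials and the interactions.
\end{itemize}
For $L$ large compared with the range of $h$ we put
\begin{equation}\label{H}
 H=a^{-1}\sum_{u,v\in\Lambda}\e^{\I\vartheta_{uv}}\,c_u^*h_{uv}c_v+U .
\end{equation}
The term $U$ does not appear in the formula for $J_t$, so each jump is a hop
of one fermion. If $h_{uv}=h_{v-u}$ is translation invariant we write
$\hat h(k)=\sum_rh_r\e^{\I k\cdot r}$. Here are three standard lattice
versions of the Dirac field; $\sigma_1,\sigma_2,\sigma_3$ are the Pauli
matrices.
\begin{enumerate}
\item[(W)] \emph{Wilson fermions} \cite{Wilson}:
$\hat h(k)=\sum_j\bigl(\alpha_j\sin k_j+\beta(1-\cos k_j)\bigr)$, with mass
term $m\sum_uc_u^*\beta c_u$. For $d=3$, $\alpha_j$ and $\beta$ are the Dirac
matrices. For $d=2$, $\alpha_j=\sigma_j$ and $\beta=\sigma_3$.
\item[(S)] \emph{Staggered fermions} \cite{Susskind}: $d=3$, $f=1$, and the
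non-zero entries of $h$ are
$h_{u,u+e_j}=h_{u+e_j,u}=\frac12(-1)^{u_1+\dots+u_{j-1}}$. The mass term is
$m\sum_u(-1)^{u_1+u_2+u_3}n_u$. This is the three-dimensional version of the
model in \cite{Colin1}.
\item[(M)] \emph{Minimally doubled fermions}, in a Hamiltonian version of
\cite{Karsten,Wilczek}: $d=3$, $f=2$ and
\[
 \hat h(k)=\sigma_1\sin k_1+\sigma_2\sin k_2
 +\sigma_3(2+\cos k_3-\cos k_1-\cos k_2).
\]
The two Weyl points $(0,0,\pm\pi/2)$ make up one Dirac field. The mass term
is $m\sum_u(-1)^{u_3}c_u^*\sigma_3c_u$.
\end{enumerate}

\bigskip\noindent\emph{Fixed fermion number. }
Let $h$ be translation invariant with $\hat h(0)=0$, as in (W), and put
$\alpha_j=\partial_j\hat h(0)$. A state of $N$ fermions is an antisymmetric
function $\Lambda^N\to(\C^f)^{\otimes N}$. We identify it with a step
function $\psi^a$ on $\T^{dN}$ of the same $L^2$ norm. Let $U$ act as
multiplication by a fixed smooth, permutation-symmetric function $V$ on
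$\T^{dN}$ with values in the Hermitian matrices. The continuum equations are
the Dirac equation and the Bohm--Dirac law of motion,
\begin{gather}
 \I\partial_t\psi_t=\sum_{i=1}^N\alpha^{(i)}\cdot
 \bigl(-\I\nabla_i-A(q_i)\bigr)\psi_t+V\psi_t\,,\label{Dirac}\\
 \dot q(t)=v_t(q(t)),\qquad
 v_{t,i}=\psi_t^*\alpha^{(i)}\psi_t/|\psi_t|^2 ,\label{BD}
\end{gather}
with $v_t=0$ where $\psi_t=0$.

To compare $X$ with \eqref{BD} we label the fermions. That is, we apply
\eqref{current} and \eqref{rates} with $\Lambda^N$ in place of $E$, and we
write $Y^a_t\in\T^{dN}$ for the resulting positions. Forgetting the labels
gives back $X_t$. Indeed, all labelled hops lying over a given hop $x\to y$
are permutations of each other. They therefore carry the same current, and
their positive parts add up to $J_t(y,x)^+$.

\begin{theorem}\label{thm:fixed}
Fix $N$ and $T>0$, and suppose that $\psi^a_0\to\psi_0$ in $L^2$, where
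$\psi_0$ belongs to the Sobolev space $H^1(\T^{dN})$. There is exactly one
probability measure on $C([0,T],\T^{dN})$ that is carried by the solutions of
\eqref{BD} and has the marginal $|\psi_t|^2dq$ at every time $t$. Under this
measure the path is almost surely a function of its starting point. As
$a\to0$, the process $(Y^a_t)_{0\le t\le T}$ converges to it in law.
\end{theorem}

\bigskip\noindent\emph{The Dirac sea in a magnetic field. }
For model (S) let
\[
 \mu_*=\frac12\int_{[-\pi,\pi]^3}
 \bigl(\cos^2k_1+\cos^2k_2+\cos^2k_3\bigr)^{1/2}\frac{dk}{(2\pi)^3}\,.
\]
If $U$ consists of a mass term and a bounded electrostatic potential, then
$\|U\|=O(a^{-3})$ and the ground state energy of $H$ is
$-(\mu_*+o(1))a^{-4}$. The next theorem says that statement (i) is false.

\begin{theorem}\label{thm:noise}
Consider model {\rm(S)}. Suppose that at some point the magnetic field
$B=\mathrm{curl}\,A$ and the derivatives $\partial_1g$, $\partial_2g$,
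$\partial_3g$ are all non-zero. Then there are $\delta,\eps>0$, depending only
on $A$ and $g$, such that the following holds for every $T>0$ and all
sufficiently small $a$. If
\begin{equation}\label{lowenergy}
 U\ge-\delta a^{-4}\qquad\text{and}\qquad
 \sp{\Psi_0}{H\Psi_0}\le-(\mu_*-\delta)\,a^{-4},
\end{equation}
then
\[
 \PP\bigl(\langle M\rangle_T\ge\eps T\bigr)\ge\eps
 \qquad\text{and}\qquad
 \PP\Bigl(\sup_{0\le t\le T}|M_t|\ge\eps\sqrt T\Bigr)\ge\eps .
\]
\end{theorem}

Condition \eqref{lowenergy} is mild. It holds for the vacuum and for all
states whose energy above the vacuum is $o(a^{-4})$, in particular for all
states of bounded energy. It also allows interacting theories, for example a
term $\lambda a^{-1}\sum_{|u-v|=1}n_un_v$ in $U$ with $|\lambda|$ small but
fixed.

\bigskip\noindent\emph{Unpredictability. }
We now turn to statement (ii), for which no external field is needed. Suppose
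that $0$ is not an eigenvalue of $h$ on $\ell^2(\Z^d,\C^f)$, and let $\Pi$ be
the projection onto its negative spectral subspace. The vacuum of the
infinite lattice is the gauge-invariant quasi-free state $\omega$ with
$\omega(c^*_{v,\beta}c_{u,\alpha})=(\Pi_{uv})_{\alpha\beta}$. Let
\[
 j_{uv}=\I\,(c_u^*h_{uv}c_v-c_v^*h_{vu}c_u)
\]
be the current operator of the bond $uv$. We assume that the vacuum carries a
current across some bond once the nearby occupation numbers are given.

\begin{ass}\label{ass}
There are sites $u\ne v$ and a real polynomial $\kappa$ in finitely many of
the operators $n_w$, $w\notin\{u,v\}$, such that $\omega(\kappa\,j_{uv})\ne0$.
\end{ass}

\begin{proposition}\label{prop}
Assumption \ref{ass} holds with $v-u=e_1$ for model {\rm(W)} in $d=2$ and for
model {\rm(M)}.
\end{proposition}

The proof is given in Section \ref{sec:prop}. Assumption \ref{ass} expresses
a violation of time-reversal symmetry on the lattice scale. It fails for (S)
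and for (W) in $d=3$, which have this symmetry. In the other direction,
suppose that $f=1$, that the product of the entries of $h$ around some loop
of sites is not real, and that some site $w$ off the loop has $\Pi_{uw}\ne0$
for all $u$ on it. Then the assumption holds for a bond of the loop, as one
sees by multiplying the traces in \eqref{Wick} around the loop.

Let $U=\sum_uc_u^*V_uc_u$ with $\|V_u\|$ bounded uniformly in $u$ and $a$.
Then
\[
 H=\sum_i\lambda_i\,b_i^*b_i+\mathrm{const},\qquad\lambda_i\ge0,
\]
where the $b_i$ annihilate particles and holes. Their common vacuum $\Omega$
is the filled Dirac sea. A vector has \emph{at most $N$ excitations} if it
lies in the spectral subspace $\sum_ib_i^*b_i\le N$.

\begin{theorem}\label{thm:unpred}
Let $d\ge2$, let Assumption \ref{ass} hold, and let $g$ be such that
$(u-v)\cdot\nabla g$ is not identically zero. For every $N$ there is $\eps>0$
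such that the following holds for all sufficiently small $a$. If $\Psi_0$ has
at most $N$ excitations, $t\in\R$, and $Y$ is any real random variable
measurable with respect to $(X_s)_{s\le t-a}$, then
\[
 \PP\bigl(|F(X_t)-Y|\ge\eps\,a^{1-d/2}\bigr)\ge\eps .
\]
\end{theorem}

Thus the wave function and the whole microscopic history up to time $t-a$
leave an uncertainty in the charge that is at least of order $1$ for $d=2$
and of order $a^{-1/2}$ for $d=3$. Taking $Y=F(X_{t-a})$, we see that no
subsequence of the processes $F(X_t)-F(X_0)$ converges in law in Skorokhod
space, to a deterministic limit or to any other. The proof also gives
$\EE M_T^2\ge\eps Ta^{1-d}$, so (i) fails as well. For (W) in $d=2$, Theorems
\ref{thm:fixed} and \ref{thm:unpred} apply to the same Hamiltonian, and only
the filling distinguishes the two cases.

Let us also say what is not proved. Theorem \ref{thm:noise} concerns the
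noise only. It does not exclude that the drift in \eqref{Doob} cancels the
noise on short time scales, and we do not know whether (ii) fails for model
(S). Theorem \ref{thm:unpred} excludes such a cancellation, but it needs
Assumption \ref{ass}. Neither theorem covers the Dirac sea of model (W) in
$d=3$.

Below, $C$ denotes constants that do not depend on $a$ or on the lattice state.

\section{Fixed fermion number}

Global Bohm--Dirac trajectories for smooth wave functions were constructed by
Teufel and Tumulka \cite{TT}. Our proof combines the compactness argument
behind the superposition principle \cite[Theorem 8.2.1]{AGS} with a maximal
function estimate as used by Crippa and De Lellis \cite{CDL}.

\bigskip
\Proof[ of Theorem \ref{thm:fixed}]
\emph{The wave functions converge.} Equation \eqref{Dirac} is symmetric
hyperbolic with constant principal part and smooth coefficients. It therefore
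preserves each Sobolev space, with bounds uniform on $[0,T]$. Since
$\sum_rh_r=0$ and $\sum_rr\,h_r=-\I\alpha$, Taylor's formula shows that a
smooth solution of \eqref{Dirac} solves the lattice equation up to an error
$O(a)$ in $L^2$. Both evolutions are unitary. By Duhamel's formula and
approximation of $\psi_0$ by smooth data, we get $\psi^a_t\to\psi_t$ in
$L^2$, uniformly for $t\le T$.

\emph{The drifts converge.} We lift $Y^a$ to a path in $\R^{dN}$ starting in
the unit cube, and write
\[
 Y^a_t=Y^a_0+\int_0^tb^a_s(Y^a_s)\,ds+M^a_t
\]
with a martingale $M^a$. Let $q'$ arise from $q$ by moving particle $i$ by
$ar$. Regarded as a density in $q$, the current from $q$ to $q'$ equals
$a^{-1}w^a_{i,r}(q)$, where
\[
 w^a_{i,r}(q)=2\,\Im\bigl(\psi^a_t(q')^*\,\e^{\I\vartheta}\,h^{(i)}_{-r}\,
 \psi^a_t(q)\bigr),\qquad\vartheta=O(a).
\]
As $a\to0$, $w^a_{i,r}$ converges in $L^1([0,T]\times\T^{dN})$ to
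$w_{i,r}=2\,\Im(\psi_t^*h^{(i)}_{-r}\psi_t)$. We have $w_{i,-r}=-w_{i,r}$
because $h_{-r}=h_r^*$. Hence the $i$-th component of the drift satisfies
\begin{equation}\label{driftconv}
 |\psi^a_t|^2\,b^a_{t,i}=\sum_rr\,(w^a_{i,r})^+\ \longrightarrow\
 \sum_rr\,w_{i,r}^+=\frac12\sum_rr\,w_{i,r}=\psi_t^*\alpha^{(i)}\psi_t
\end{equation}
in $L^1$.

\emph{Limit points.} The bound
$|w^a_{i,r}(q)|\le C|\psi^a_t(q)||\psi^a_t(q')|$ has two consequences. First,
$\EE|M^a_T|^2\le CaT$, so $M^a\to0$ uniformly in probability. Second,
$\EE|b^a_t(Y^a_t)|^2\le C$, so the drift integrals are tight in $C([0,T])$.
Every subsequence of $(Y^a)$ therefore has a further subsequence converging
in law to a continuous process $\gamma$, and $\gamma_t$ has the distribution
$|\psi_t|^2dq$ on the torus. For any continuous periodic field $\tilde v$,
\eqref{driftconv} and Fatou's lemma give
\[
 \EE\sup_{t\le T}\Bigl|\gamma_t-\gamma_0-\int_0^t\tilde v_s(\gamma_s)\,ds\Bigr|
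 \le\int_0^T\!\!\int|v_s-\tilde v_s|\,|\psi_s|^2\,dq\,ds .
\]
Replacing $\tilde v$ by $v$ on the left at most doubles the bound. Since
$\tilde v$ can be chosen to make the bound arbitrarily small, $\gamma$ solves
\eqref{BD} almost surely.

\emph{Uniqueness.} Let $\mathscr{M}_t$ be the Hardy--Littlewood maximal
function of $|\nabla\psi_t|$. Then
$\|\mathscr{M}_t\|_2\le C\|\nabla\psi_t\|_2$, and for $q,q'$ outside a null
set
\[
 |\psi_t(q)-\psi_t(q')|\le C|q-q'|\,
 \bigl(\mathscr{M}_t(q)+\mathscr{M}_t(q')\bigr);
\]
see \cite[Appendix A]{CDL}. The field $v_t$ is a quadratic function of
$\psi_t/|\psi_t|$, and
\[
 \bigl|z/|z|-z'/|z'|\bigr|\le2|z-z'|/\max(|z|,|z'|)
\]
for non-zero vectors $z,z'$. With $\Gamma_t=\mathscr{M}_t/|\psi_t|$ we thus
have, off the null set and the zeros of $\psi_t$,
\[
 |v_t(q)-v_t(q')|\le C|q-q'|\bigl(\Gamma_t(q)+\Gamma_t(q')\bigr).
\]
Now take two measures as in the theorem, possibly equal. Choose paths
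$\gamma$ and $\gamma'$ from them with a common starting point, and
conditionally independent given that point. Since
\[
 \EE\int_0^T\Gamma_t(\gamma_t)\,dt\le
 \int_0^T\!\!\int\mathscr{M}_t\,|\psi_t|\,dq\,dt<\infty,
\]
and likewise for $\gamma'$, Gronwall's lemma yields $\gamma=\gamma'$ almost
surely. So the two measures agree, and their conditional laws given the
starting point are point masses. In particular all limit points of $(Y^a)$
coincide.\EndProof

\section{Persistence of the noise}

This section deals with model (S). Let $R$ be even and
$Q=\{0,\dots,R-1\}^3$. After ordering the sites of $Q$, we identify the Fock
space of $Q$ with $\ell^2(\{0,1\}^Q)$. To each oriented bond we assign a
vector in $\Z^3$ by
\[
 S(u,u+e_1)=u_3e_2,\qquad S(u,u+e_2)=u_1e_3,\qquad S(u,u+e_3)=u_2e_1,
\]
and $S(v,u)=-S(u,v)$. A \emph{cycle} $\cyc$ is a closed sequence of
configurations in $\{0,1\}^Q$, without repetitions, in which each
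configuration arises from the previous one by a hop. The oriented bonds used
by these hops form a union of closed lattice paths. The sum $S(\cyc)$ of $S$
over these bonds is their total vector area.

For $\nu\in\{0,1\}^3$ define
\[
 h^\nu_{uv}=(-1)^{\nu\cdot S(u,v)}h_{uv},\qquad
 H^\nu_Q=\sum_{u,v\in Q}h^\nu_{uv}\,c_u^*c_v,\qquad H_Q=H^0_Q .
\]
So $h^\nu$ has an additional flux $\pi$ through the plaquettes normal to
$e_j$ whenever $\nu_j=1$. Our first lemma says that this costs energy. It is
an elementary relative of Lieb's flux phase theorem \cite{Lieb}.

\begin{lemma}\label{lem:energy}
As $R\to\infty$, the lowest eigenvalue of $H^\nu_Q$ is $-(\mu_\nu+o(1))R^3$,
where $\mu_0=\mu_*$ and $0<\mu_\nu<\mu_*$ for $\nu\ne0$.
\end{lemma}

Put $\gamma=\frac14(\mu_*-\max_{\nu\ne0}\mu_\nu)$. We call a unit vector
$\phi\in\ell^2(\{0,1\}^Q)$ \emph{good} if
$\sp{\phi}{H_Q\phi}\le-(\mu_*-\gamma)R^3$. The key fact is that every good
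vector is spread over a cycle that encloses flux.

\begin{lemma}\label{lem:cycle}
For every sufficiently large $R$ there is $\eta>0$ with the following
property. For every good $\phi$ and every $B\in\R^3$ there is a cycle $\cyc$
such that $|\phi|\ge\eta$ on $\cyc$ and $|B\cdot S(\cyc)|\ge\eta|B|$.
\end{lemma}

We first derive the theorem and then prove the lemmas.

\bigskip
\Proof[ of Theorem \ref{thm:noise}]
Choose $b>0$ and an open ball in $\T^3$ on which $|B|$ and all
$|\partial_jg|$ are at least $b$. Let $2\rho$ be its volume. Tile $\Lambda$,
up to a remainder of $O(RL^2)$ sites, by translates of $Q$ by vectors in
$R\Z^3$. Let $\boxes$ be the set of tiles inside the ball. For fixed $R$ and
small $a$, it contains at least a fraction $\rho$ of all tiles.

\emph{Many conditional states are good.} Fix a time $t$ and a tile, again
called $Q$. Order the sites of $\Lambda$ so that those of $Q$ come first. A
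reordering changes the basis vectors only by signs, which affects neither
$\pi_t$ nor $J_t$. Write a configuration as $(x,z)$, with $x$ inside and $z$
outside $Q$, and write
\[
 \Psi_t(x,z)=\sqrt{p(z)}\,\phi_z(x),\qquad\|\phi_z\|=1 .
\]
Then $p$ is the distribution of $X_t$ outside $Q$, and
$\sp{\Psi_t}{H_Q\Psi_t}=\sum_zp(z)\sp{\phi_z}{H_Q\phi_z}$.

The energy is conserved and $\vartheta_{uv}=O(a)$. So \eqref{lowenergy}
implies that the expectation of $\sum_{u,v\in\Lambda}h_{uv}c_u^*c_v$ in
$\Psi_t$ is at most $-(\mu_*-2\delta-Ca)L^3$. At most $3L^3/R+O(RL^2)$ bonds
lie in no tile, and each of them contributes an operator of norm $\frac12$.
Therefore, for small $a$, the average of $R^{-3}\sp{\Psi_t}{H_Q\Psi_t}$ over
all tiles is at most $-\mu_*+2\delta+2/R$.

By Lemma \ref{lem:energy}, $R^{-3}H_Q\ge-\mu_*-r_R$ with $0\le r_R\to0$ as
$R\to\infty$. By Markov's inequality, the probability that $\phi_z$ is not
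good is at most $(2\delta+2/R+r_R)/\gamma$ on average over all tiles. We now
fix $R$ so large and $\delta$ so small that this number is at most $\rho/2$
and Lemma \ref{lem:cycle} applies. On average over $Q\in\boxes$, the vector
$\phi_z$ is then good with probability at least $\frac12$.

\emph{A good state has a rate of order $a$.} Let $Q\in\boxes$ have a corner
at the point $q$, and let $\phi_z$ be good. Take the cycle
$\cyc=(x_0,\dots,x_l=x_0)$ that Lemma \ref{lem:cycle} provides for $B(q)$; its
length is $l\le2^{R^3}$. The matrix element of $H$ for the $i$-th hop of
$\cyc$ has the form $\pm\e^{\I\vartheta_i}/2a$. Let $\theta_i$ be the argument
of $\overline{\phi_z(x_i)}\,\e^{\I\vartheta_i}\phi_z(x_{i-1})$. Then
\begin{equation}\label{Jsin}
 \bigl|J_t\bigl((x_i,z),(x_{i-1},z)\bigr)\bigr|
 =a^{-1}p(z)\,|\phi_z(x_i)|\,|\phi_z(x_{i-1})|\,|\sin\theta_i| .
\end{equation}
The phases of $\phi_z$ cancel around the cycle. So, by Stokes' theorem and
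modulo $2\pi$,
\[
 \sum_i\theta_i=\sum_i\vartheta_i=a^2B(q)\cdot S(\cyc)+O(a^3).
\]
Since $|\sin\sum_i\theta_i|\le\sum_i|\sin\theta_i|$, for small $a$ there is an
$i$ with $|\sin\theta_i|\ge2^{-R^3-1}\eta b\,a^2$. The current \eqref{Jsin} is
positive in one of its two directions. Hence there is $x\in\{x_{i-1},x_i\}$
such that the total rate of hops inside $Q$ from the configuration $(x,z)$ is
at least
\[
 \eps_1a,\qquad\eps_1=2^{-R^3-1}\eta^3b .
\]
Given $z$, this $x$ has probability $|\phi_z(x)|^2\ge\eta^2$.

\emph{Conclusion.} Let $\varrho_t\in[0,1]$ be the fraction of tiles in
$\boxes$ inside which the total rate of hops from $X_t$ is at least
$\eps_1a$. We have shown that $\EE\varrho_t\ge\eta^2/2$ for all $t$. The
average $\bar\varrho$ of $\varrho_t$ over $[0,T]$ also lies in $[0,1]$, so
$\PP(\bar\varrho\ge\eta^2/4)\ge\eta^2/4$. Each hop inside the ball changes
$F$ by at least $ba$. Thus \eqref{QV} gives
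\[
 \langle M\rangle_T\ge(ba)^2\,\eps_1a\,|\boxes|\,T\bar\varrho ,
\]
and $|\boxes|\ge\frac12\rho\,(aR)^{-3}$ for small $a$. This proves
$\PP(\langle M\rangle_T\ge\eps_2T)\ge\eps_2$ for some $\eps_2>0$ depending
only on $A$ and $g$.

Finally, let $\zeta$ be the first time at which $|M|$ reaches
$\eps_2\sqrt T/4$. The jumps of $M$ are $O(a)$, so
$\EE\langle M\rangle_{\zeta\wedge T}=\EE M^2_{\zeta\wedge T}\le\eps_2^2T/4$
for small $a$. It follows that
\[
 \eps_2\le\PP(\zeta\le T)+
 \PP\bigl(\langle M\rangle_{\zeta\wedge T}\ge\eps_2T\bigr)
 \le\PP(\zeta\le T)+\eps_2/4 .
\]
The theorem holds with $\eps=\eps_2/4$.\EndProof

\Proof[ of Lemma \ref{lem:energy}]
The lowest eigenvalue of $H^\nu_Q$ is the sum of the negative eigenvalues of
the restriction of $h^\nu$ to $Q$. This restriction has trace zero, so the
sum is $-\frac12$ times its trace norm. Passing to periodic boundary
conditions changes $O(R^2)$ entries, and hence changes the trace norm by
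$O(R^2)$. The matrix $h^\nu$ is invariant under $2\Z^3$. It therefore
decomposes into $8\times8$ Bloch matrices $h^\nu(k)$, whose rows and columns
are indexed by the parity classes $\Z^3/2\Z^3$. This proves the asymptotic
formula, with $\mu_\nu$ the mean over $k$ of $\frac1{16}\tr|h^\nu(k)|$.

Write $h^\nu(k)=T_1+T_2+T_3$, where $T_j$ contains the hops in direction $j$.
The signs in $T_j$ do not depend on $u_j$, so $T_j^2=\cos^2k_j$. For
$\{i,j,l\}=\{1,2,3\}$, the matrices $T_i$ and $T_j$ anticommute if $\nu_l=0$
and commute if $\nu_l=1$. Thus
\[
 h^\nu(k)^2=\sum_j\cos^2k_j+\Xi(k),\qquad
 \Xi(k)=2\!\!\sum_{i<j\text{ commuting}}\!\!T_iT_j .
\]
For $\nu=0$ we have $\Xi=0$, and so $\mu_0=\mu_*$. Let $\nu\ne0$. Each
product $T_iT_j$ is invertible for almost every $k$, and it shifts the parity
classes by $e_i+e_j$. These shifts are non-zero and distinct. Hence $\Xi(k)$
is traceless and, for almost every $k$, non-zero. By the strict concavity of
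the square root,
\[
 \tfrac18\tr|h^\nu(k)|<\Bigl(\sum_j\cos^2k_j\Bigr)^{1/2}
\]
for almost every $k$, which gives $\mu_\nu<\mu_*$.\EndProof

\Proof[ of Lemma \ref{lem:cycle}]
By Lemma \ref{lem:energy}, for large $R$ we have
\begin{equation}\label{fluxcost}
 H^\nu_Q\ge-(\mu_*-3\gamma)R^3\qquad\text{for all }\nu\ne0 .
\end{equation}
Let $\phi$ be good and let $\phi'$ be its restriction to the set
$\mathscr{V}=\{x:|\phi(x)|\ge\eta\}$. Since
$\|\phi-\phi'\|\le2^{R^3/2}\eta$, we can choose $\eta$, depending only on
$R$, such that
\begin{equation}\label{trunc}
 \sp{\phi'}{H_Q\phi'}\le-(\mu_*-2\gamma)R^3 .
\end{equation}

We claim that the vectors $S(\cyc)$, for cycles $\cyc$ contained in
$\mathscr{V}$, span $(\Z/2\Z)^3$ when taken modulo $2$. If not, there is
$\nu\ne0$ such that $\nu\cdot S(\cyc)$ is even for all these cycles. Regard
$\mathscr{V}$ as a graph whose edges are the hops, and give a hop across the
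bond $uv$ the sign $(-1)^{\nu\cdot S(u,v)}$. The product of the signs around
any cycle is $1$. So there is a function $\tau:\mathscr{V}\to\{\pm1\}$ such
that each edge $xy$ has the sign $\tau(x)\tau(y)$. Then
\[
 \sp{\tau\phi'}{H^\nu_Q\,\tau\phi'}=\sp{\phi'}{H_Q\phi'} .
\]
Since $\|\tau\phi'\|\le1$ and $\mu_*-3\gamma>0$, this contradicts
\eqref{fluxcost} and \eqref{trunc}. The claim follows.

So $\mathscr{V}$ contains three cycles whose area vectors have odd
determinant and are therefore linearly independent over $\R$. For given $R$
there are only finitely many such triples of cycles. Hence there is
$\eta'>0$, depending only on $R$, such that for each $B$ one of the three
cycles satisfies $|B\cdot S(\cyc)|\ge\eta'|B|$. We replace $\eta$ by
$\min(\eta,\eta')$.\EndProof

\section{Unpredictability}

We work under the hypotheses of Theorem \ref{thm:unpred}. Double sums run
over the ordered pairs $(x,y)$ that differ by one hop, and $J$ stands for
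$J_s(y,x)$. For $Z:E\to\C$ we write $\nabla Z=Z(y)-Z(x)$ and
\[
 \|Z\|_s^2=\sum_x\pi_s(x)|Z(x)|^2,\qquad
 \Dir_s(Z)=\sum_{x,y}J^+|\nabla Z|^2=\frac12\sum_{x,y}|J|\,|\nabla Z|^2 .
\]
A \emph{local weight of size $\theta$} is a real function $K(x,y)$ with
$|K|\le\theta$ that depends only on the oriented bond of the hop and on the
occupation numbers within a fixed distance of that bond. We associate with it
the operator
\[
 O_K=\sum_{x,y}K(x,y)\,P(y)HP(x).
\]
If $K$ is symmetric, then $O_K$ is self-adjoint. The following two lemmas
contain everything that we need from quantum theory. They are proved at the
end of the section.

\begin{lemma}\label{lem:fluct}
For all $s$, all $Z:E\to\C$ and every local weight $K$ of size $\theta$:
\begin{enumerate}
\item[{\rm(a)}] $\sum_{x,y}|J|\,|Z(x)|\le Ca^{-d-1}\|Z\|_s$.
\item[{\rm(b)}] $\bigl|\sum_{x,y}JK-2\,\Im\sp{\Omega}{O_K\Omega}\bigr|
\le C\theta a^{-d/2-1}$.
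\item[{\rm(c)}] If $\sp{\Omega}{O_K\Omega}$ is real, then
$\bigl|\sum_{x,y}JK\,Z(x)\bigr|\le C\theta a^{-d/2-1}\|Z\|_s$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:local}
Let $O$ be a fixed polynomial in finitely many $c_w$ and $c_w^*$, and let
$O_z$ be its translate by $z\in2\Z^d$. Then
$\sp{\Omega}{O_z\Omega}\to\omega(O)$ as $a\to0$, uniformly in $z$.
\end{lemma}

\Proof[ of Theorem \ref{thm:unpred}]
Fix $t$ and put
\[
 \xi=a^{d/2-1},\qquad\Phi=\e^{\I\xi F},\qquad
 G_s(x)=\EE\bigl(\Phi(X_t)\,\big|\,X_s=x\bigr)\quad(s\le t).
\]
We will show that $G_s$ stays close to $\Phi$ for a time of order $a$, and
that $\Dir_s(G)$ is large for every $G$ close to $\Phi$. The function
$\Delta=\xi\nabla F$ is an antisymmetric local weight of size $Ca^{d/2}$. We
have $O_\Delta=\xi[F,H]$, where $F$ is read as an operator. Since $\Omega$ is
an eigenvector of $H$, it follows that $\sp{\Omega}{O_\Delta\Omega}=0$.

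\emph{Preliminaries.} Each $\pi_s(x)$ is analytic in $s$. We discard the
configurations for which it vanishes identically; they carry no current.
Outside a finite set of times in $[t-a,t]$, the remaining $\pi_s(x)$ are
positive. There the rates are continuous and $(\partial_s+\gen_s)G_s=0$. For
any differentiable family $Z_s$, the forward equation for $\pi_s$ gives, at
the same times,
\begin{equation}\label{energyid}
 \frac d{ds}\|Z_s\|_s^2=\Dir_s(Z_s)+2\,\Re\sum_x\pi_s(x)\,
 \overline{Z_s(x)}\,(\partial_s+\gen_s)Z_s(x).
\end{equation}
The function $\pi_s(x)G_s(x)=\EE\bigl(\Phi(X_t)1_{\{X_s=x\}}\bigr)$ is
continuous in $s$, because the expected number of jumps per unit time is
bounded for fixed $a$. As $|G_s|\le1$, both $\|G_s\|_s$ and
$\|G_s-\Phi\|_s$ are continuous on all of $[t-a,t]$. Differential
inequalities for them may therefore be integrated across the exceptional
times.

\emph{Step 1: $G_s$ is close to $\Phi$.} Apply \eqref{energyid} to
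$Z_s=G_s-\Phi$. Using $2J^+=|J|+J$ and exchanging $x$ and $y$ in the term
with $|J|$, we get
\[
 \frac d{ds}\|Z_s\|_s^2=\Dir_s(Z_s)
 +\frac12\,\Re\sum_{x,y}|J|\,\overline{\nabla Z_s}\,\nabla\Phi
 -\Re\sum_{x,y}J\,\overline{Z_s(x)}\,\nabla\Phi .
\]
By the Cauchy--Schwarz inequality, the first two terms together are at least
$-\frac14\Dir_s(\Phi)$. Now $\nabla\Phi=\Phi(x)\bigl(\I\Delta+O(a^d)\bigr)$.
Lemma \ref{lem:fluct}(a) thus gives $\Dir_s(\Phi)\le C/a$. Parts (a) and (c)
of that lemma show that the last sum is at most $C\|Z_s\|_s/a\le2C/a$ in
modulus. Since $Z_t=0$, we conclude that
\begin{equation}\label{close}
 \|G_s-\Phi\|_s^2\le C\,(t-s)/a .
\end{equation}

\emph{Step 2: a lower bound for $\Dir_s$ near $\Phi$.} Let $u$, $v$ and
$\kappa$ be as in Assumption \ref{ass}, and put $\chi=(u-v)\cdot\nabla g$. If
$x$ and $y$ differ by a hop, in either direction, across the bond joining
$u+z$ and $v+z$, where $z\in\Lambda$ has even coordinates, set
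\[
 W(x,y)=a^{d/2}\,\chi(az)\,\kappa_z(x).
\]
For all other hops set $W=0$. The hop does not change $\kappa_z$, so $W$ is a
symmetric local weight of size $Ca^{d/2}$. Consider the linear functional
\[
 I_s(G)=\sum_{x,y}J\,W\,\e^{-\I\xi(F(x)+F(y))/2}\,\nabla G .
\]
The Cauchy--Schwarz inequality, used much as in the kinetic uncertainty
relation \cite{DB}, and Lemma \ref{lem:fluct}(a) yield
\begin{equation}\label{I1}
 |I_s(G)|^2\le2\,\Dir_s(G)\sum_{x,y}|J|\,W^2\le C\,\Dir_s(G)/a .
\end{equation}
Next, since $J$ is antisymmetric and $W$ is symmetric,
\[
 I_s(Z)=-2\sum_{x,y}J\,W\,\e^{-\I\Delta/2}\,\overline{\Phi(x)}\,Z(x).
\]
Here $W\e^{-\I\Delta/2}=W+O(a^d)$. We apply Lemma \ref{lem:fluct}(c) to the
term with $W$ and Lemma \ref{lem:fluct}(a) to the remainder, and obtain
\begin{equation}\label{I2}
 |I_s(Z)|\le C\|Z\|_s/a\qquad\text{for all }Z .
\end{equation}
Finally, $W\Delta$ is a local weight of size $Ca^d$. By parts (a) and (b) of
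the lemma,
\[
 I_s(\Phi)=2\I\sum_{x,y}J\,W\sin(\Delta/2)
 =2\I\,\Im\sp{\Omega}{O_{W\Delta}\Omega}+O(a^{d/2-1}).
\]
For the hop from $v+z$ to $u+z$ we have $\Delta=a^{d/2}(\chi(az)+O(a))$, and
the phases $\vartheta$ are $O(a)$. Therefore
\[
 O_{W\Delta}=-\I\,a^{d-1}\sum_z\chi(az)^2\,\kappa_z\,j_{u+z,v+z}+O(1)
\]
in operator norm. Lemma \ref{lem:local} now shows that, uniformly in $s$ and
in the state,
\begin{equation}\label{I3}
 a\,|I_s(\Phi)|\ \longrightarrow\
 2^{1-d}\,|\omega(\kappa\,j_{uv})|\int_{\T^d}\chi^2\,dq\ >\ 0 .
\end{equation}
Writing $I_s(G)=I_s(\Phi)+I_s(G-\Phi)$ and combining \eqref{I1}--\eqref{I3},
we find $\eps_1>0$ such that, for small $a$,
\begin{equation}\label{lower}
 \|G-\Phi\|_s\le\eps_1\quad\Longrightarrow\quad\Dir_s(G)\ge\eps_1/a .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{close} there is $\eta\in\,]0,1]$,
independent of $a$, such that \eqref{lower} applies to $G_s$ for all
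$s\in[t_0,t]$, where $t_0=t-\eta a$. By \eqref{energyid} we have
$\frac d{ds}\|G_s\|_s^2=\Dir_s(G_s)$. Hence
\[
 \EE\bigl|\Phi(X_t)-G_{t_0}(X_{t_0})\bigr|^2
 =\|G_t\|_t^2-\|G_{t_0}\|_{t_0}^2\ge\eta\eps_1 .
\]
By the Markov property, $G_{t_0}(X_{t_0})$ is the best mean square predictor
of $\Phi(X_t)$ from the history up to time $t_0$. So for $Y$ as in the
theorem,
\[
 \eta\eps_1\le\EE\bigl|\e^{\I\xi F(X_t)}-\e^{\I\xi Y}\bigr|^2
 \le\EE\min\bigl(4,\ \xi^2|F(X_t)-Y|^2\bigr).
\]
It follows that $\xi^2|F(X_t)-Y|^2\ge\eta\eps_1/2$ with probability at least
$\eta\eps_1/8$. This is the assertion. Moreover, \eqref{lower} with $G=\Phi$
gives $\Dir_s(F)\ge\xi^{-2}\Dir_s(\Phi)\ge\eps_1a^{1-d}$, which is the bound
on $\EE M_T^2=\int_0^T\Dir_s(F)\,ds$ stated after the theorem.\EndProof

\Proof[ of Lemma \ref{lem:fluct}]
We have $|J|\le Ca^{-1}\sqrt{\pi_s(x)\pi_s(y)}$. For a fixed oriented bond
the map $x\mapsto y$ is injective. So the Cauchy--Schwarz inequality bounds
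the contribution of this bond to the sum in (a) by $Ca^{-1}\|Z\|_s$. There
are $O(a^{-d})$ bonds, and (a) follows.

For (b) and (c) we show that, with $\lambda=\sp{\Omega}{O_K^*\Omega}$,
\begin{equation}\label{variance}
 \|(O_K^*-\lambda)\Psi_s\|\le C\theta a^{-d/2-1}.
\end{equation}
The operator $O_K^*$ is a sum over bonds of polynomials of bounded degree in
the nearby $c_w$ and $c_w^*$, with coefficients $O(\theta/a)$. By Wick's
theorem relative to $\Omega$,
\[
 O_K^*-\lambda=\sum_{p=1}^{p_0}\ \sum_{i_1,\dots,i_p}
 k_p(i_1,\dots,i_p)\,:\!c^\#_{i_1}\cdots c^\#_{i_p}\!:\,.
\]
Here $p_0$ is fixed, $c_i^\#$ runs through all creation and annihilation
operators, and the colons denote normal ordering in the $b_j$ and $b_j^*$.
All contractions have modulus at most $1$. So each kernel $k_p$ has
$O(a^{-d})$ non-zero entries, all of size $O(\theta/a)$, and
$\|k_p\|_{\ell^2}\le C\theta a^{-d/2-1}$.

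The matrices that express the $c_i^\#$ in terms of the $b_j$ and $b_j^*$ are
blocks of a unitary matrix. The $p$-th term is therefore a sum of $2^p$
normally ordered monomials in $b$ and $b^*$ whose kernels have $\ell^2$ norm
at most $\|k_p\|_{\ell^2}$. On vectors with at most $N$ excitations, such a
monomial has norm at most $(N+p)^{p/2}$ times the $\ell^2$ norm of its
kernel. As $H$ commutes with $\sum_jb_j^*b_j$, the vector $\Psi_s$ has at
most $N$ excitations. This proves \eqref{variance}.

By \eqref{current},
\[
 \sum_yJ_s(y,x)K(x,y)=2\,\Im\sp{O_K^*\Psi_s}{P(x)\Psi_s}.
\]
Summing over $x$ and using \eqref{variance} gives (b). If $\lambda$ is real,
we may replace $O_K^*$ by $O_K^*-\lambda$ in this identity. Its right-hand
side is then at most
$2\|P(x)(O_K^*-\lambda)\Psi_s\|\sqrt{\pi_s(x)}$ in modulus. Now (c) follows
from the Cauchy--Schwarz inequality and \eqref{variance}.\EndProof

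\Proof[ of Lemma \ref{lem:local}]
Let $h^{(a)}$ be the one-particle operator of $aH$. It differs from the
periodized $h$ by $O(a)$ in norm. The one-particle density matrix
$\Pi^{(a)}$ of $\Omega$ lies between the spectral projections of $h^{(a)}$
for $]{-\infty},0[$ and for $]{-\infty},0]$. Let $\varphi$ be a finitely
supported one-particle vector and $\varphi_z$ its translate. Since $h$ has
finite range,
\[
 \sp{\varphi_z}{p(h^{(a)})\varphi_z}\to\sp{\varphi}{p(h)\varphi}
\]
uniformly in $z$, for every polynomial $p$ and hence for every continuous
function $p$. The spectral measures of $h$ have no atom at $0$. Enclosing the
two indicator functions between continuous functions, we obtain
$\sp{\varphi_z}{\Pi^{(a)}\varphi_z}\to\sp{\varphi}{\Pi\varphi}$ uniformly in
$z$. Polarization and Wick's theorem complete the proof.\EndProof

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

In both models $\hat h(k)=p(k)\cdot\sigma$ with
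\[
 p(k)=(\sin k_1,\ \sin k_2,\ \beta-\cos k_1-\cos k_2),
\]
where the number $\beta$ equals $2$ for (W) and $2+\cos k_3$ for (M). In
either case $\beta>0$. The vector $p$ vanishes only at isolated points, and
only to first order. So $0$ is not an eigenvalue of $h$. The projection $\Pi$
has the symbol $\hat\Pi=\frac12(1-\hat p\cdot\sigma)$, where $\hat p=p/|p|$,
and $|\nabla\hat\Pi|\le C/|p|$ is integrable.

For distinct sites $u,v,w$ and $\kappa=n_w-\omega(n_w)$, Wick's theorem gives
\begin{equation}\label{Wick}
 \omega(\kappa\,j_{uv})=2\,\Im\tr(h_{uv}\Pi_{vw}\Pi_{wu}).
\end{equation}
Take $u=0$ and $v=e_1$, and suppose that \eqref{Wick} vanishes for all
$w\notin\{u,v\}$. Multiply the trace by $\sin(\delta w_2)/\delta$, which is
zero at $w=u$ and $w=v$, and sum over $w$. By Plancherel's theorem, the
factor becomes a difference quotient of $\hat\Pi$. As $\delta\to0$ this
quotient converges in $L^1$ to $\I\partial_2\hat\Pi$. With
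$b(k)=h_{e_1}\e^{\I k_1}$ we obtain
\[
 \Re\int\tr\bigl(b\,\hat\Pi\,\partial_2\hat\Pi\bigr)\,dk=0 .
\]
Now $\hat\Pi\,\partial_2\hat\Pi=\frac12\partial_2\hat\Pi
+\frac\I4(\hat p\times\partial_2\hat p)\cdot\sigma$. The first term
contributes nothing, because $b$ does not depend on $k_2$. The second term is
anti-Hermitian, and $b-b^*=-\I\,\partial_1p\cdot\sigma$. Hence
\begin{equation}\label{zero}
 0=\frac14\int\partial_1p\cdot(\hat p\times\partial_2\hat p)\,dk
 =-\frac14\int\frac{p\cdot(\partial_1p\times\partial_2p)}{|p|^2}\,dk .
\end{equation}
We reach a contradiction by showing that, for each $\beta>0$, the integral of
the last integrand over $(k_1,k_2)$ is strictly negative.

For $\delta>0$ let $\Theta_\delta$ be this two-dimensional integral with
$|p|^2+\delta$ in the denominator. It is the flux of the smooth field
$y/(|y|^2+\delta)$ on $\R^3$ through the closed parametrized surface $p$.
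This field has the divergence
\[
 D_\delta(y)=\frac{|y|^2+3\delta}{(|y|^2+\delta)^2}\le\frac3{|y|^2}\,.
\]
The field $(0,0,\Upsilon)$ with $\partial_3\Upsilon=D_\delta$ has the same
divergence, and hence the same flux. Therefore
\[
 \Theta_\delta=\int\Upsilon(p(k))\cos k_1\cos k_2\,dk_1\,dk_2 .
\]
We substitute $y_j=\sin k_j$, so that $\cos k_j=\pm r_j$ with
$r_j=(1-y_j^2)^{1/2}$. Adding the contributions of the four choices of signs
gives
\[
 \Theta_\delta=\int_{[-1,1]^2}dy_1\,dy_2\int_{|r_1-r_2|}^{r_1+r_2}
 \bigl(D_\delta(y_1,y_2,\beta+z)-D_\delta(y_1,y_2,\beta-z)\bigr)\,dz .
\]
As $\delta\to0$, dominated convergence applies on both sides and replaces
$D_\delta(y)$ by $|y|^{-2}$. Since $|\beta+z|>|\beta-z|$ for $z>0$, the limit
is strictly negative. This contradicts \eqref{zero}, so \eqref{Wick} is
non-zero for some $w$.\EndProof

\end{document}
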